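\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\tL}{\widetilde{L}}

\begin{document}

\title{Relaxed Polar Codes: Exact Complexity and Linear-Time Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Relaxed polar codes stop polarizing a bit-channel once it is very good or very bad. On a binary memoryless symmetric channel of capacity $C$, El-Khamy \emph{et al.} showed that this saves a fraction $1-2\beta C$ of the $N\log N$ operations of polar coding at error probability $2^{-N^\beta}$. Later work reached $O(N\log\log N)$ operations, but only at much larger error probabilities. We remove this trade-off. We first determine the least number of polarization operations for a given gap to capacity and error probability, and deduce that no relaxation improves on $1-2\beta C$. We then give a decoder for the very same codes that has error probability $2^{-(1-o(1))N^\beta}$ and uses only $O(N\log\log N)$ likelihood computations in the worst case. With recent XOR circuits for the polar transform, its total operation count is $N(\log N)^{1/2+o(1)}$, so the complexity reduction tends to one. Finally, with larger kernels and precoding of the relaxed nodes, we obtain gap $N^{-\rho}$ and error probability $2^{-N^\pi}$ throughout the optimal region $\pi+2\rho<1$, with encoding and decoding in time $O(N)$ on every such channel with finite output alphabet.
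\end{abstract}

\section{Introduction}

Ar{\i}kan's polar codes \cite{arikan} achieve the capacity $C$ of every binary memoryless symmetric (BMS) channel. At length $N$, the encoder and the successive cancellation (SC) decoder each perform $N\log N$ polarization operations, and the error probability is below $2^{-N^\beta}$ for any fixed $\beta<1/2$ \cite{AT}.

Many of these operations can be avoided. Alamdar-Yazdi and Kschischang \cite{SSC} let the decoder skip constituent codes of rate zero or one. El-Khamy, Mahdavifar, Feygin, Lee and Kang \cite{relaxed} introduced \emph{relaxed polar codes}, in which sufficiently polarized channels are left alone by both the encoder and the decoder. They proved that these codes achieve capacity with error probability $2^{-N^\beta}$ and save asymptotically at least a fraction $1-2\beta C$ of the operations \cite[Theorems 4, 6 and 7]{relaxed}. Wang and Duursma \cite{loglog} relaxed earlier, and obtained $O(N\log\log N)$ operations at polynomially small error probability. Hashemi \emph{et al.} \cite{latency} obtained the count $(2+o(1))N\log\log N$ at fixed error probability.

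The strongest results that we know are in Wang's thesis \cite{wang}, which uses large kernels and covers all discrete memoryless channels. For $\pi+2\rho<1$ it gives gap to capacity $N^{-\rho}$ and error probability $\exp(-N^\pi)$ with $O(N\log N)$ operations (see also \cite{hypotenuse,GRY}). It also gives the same gap with $O(N\log\log N)$ operations, but with error probability only $\exp(-\mathrm{polylog}\,N)$. In between, the cost per bit grows like $\log\log(1/P)$ at error probability $P$. Thus $P=2^{-N^\beta}$ has continued to cost a constant multiple of $N\log N$. Very recently, Tomar \cite{tomar}, building on work of OpenAI that began with \cite{openai}, showed that the polar transform has XOR circuits of size $N(\log N)^{1/2+o(1)}$. This speeds up the encoder. It does not apply directly to the decoder, which is nonlinear and adaptive.

In this paper we show that the trade-off between error probability and complexity is inherent in counting polarization operations, and that it can nevertheless be avoided. Let $\epsilon$ denote the gap to capacity, and put
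\begin{equation}\label{eq:ab}
a=\log\log(N/P),\qquad b=\log\log(1/\epsilon).
\end{equation}
\begin{enumerate}
\item The least number of polarization operations per bit is $2Ca+2(1-C)b+O(1+\epsilon a)$ (Theorem~\ref{thm:exact}). In particular, the fraction $1-2\beta C$ is optimal.
\item A \emph{lazy} decoder needs only $O(b)$ likelihood computations per bit, whatever the value of $P$, together with $a^{1/2+o(1)}$ bit operations (Theorem~\ref{thm:lazy}). It applies to the codes of \cite{relaxed} and to Ar{\i}kan's codes. On a word RAM it decodes relaxed polar codes in linear time at every fixed rate below capacity.
\item With larger kernels and precoding, error probability $2^{-\epsilon^{2+\eta}N}$ is attained, for any $\eta>0$, with $O(b)$ operations per bit in all. For finite output alphabets the time is $O(N)$, uniformly in $\epsilon$ (Theorem~\ref{thm:linear}). On BMS channels this improves both results of \cite{wang} quoted above. No code can replace the exponent $2$ by a smaller one.
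\end{enumerate}

Several ingredients are borrowed. Skipping soft computations when hard decisions are consistent underlies syndrome-check decoding \cite{syndrome}; our contribution is a version with a worst-case bound. Outer codes on individual bit-channels appear in \cite{trifonov,RSpolar}, and their use at relaxed nodes is suggested as future work in \cite{relaxed}. Our outer codes are those of Sipser and Spielman \cite{SS,spielman}. Using random kernels on mediocre channels and Ar{\i}kan's kernel on the others follows \cite{GRY}. Bit packing and table lookup are standard. Linear time at a \emph{fixed} rate is known for other codes \cite{GI}, but these decode inner codes of length polynomial in $1/\epsilon$ by exhaustive search. Bounded complexity per bit is known on the erasure channel \cite{PSU}.

The paper is organized as follows. Section~\ref{sec:prelim} recalls polar and relaxed polar codes, and Section~\ref{sec:speed} collects estimates on the speed of polarization. The exact complexity reduction is derived in Section~\ref{sec:exact}. Lazy decoding is treated in Section~\ref{sec:lazy} and precoded codes in Section~\ref{sec:linear}. Section~\ref{sec:conclusion} concludes. Two auxiliary lemmas are proved in the Appendix.

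\section{Fully Polarized and Relaxed Polar Codes}\label{sec:prelim}

We fix a BMS channel $W$ of capacity $C\in(0,1)$ and write $N=2^n$. Logarithms are binary. Implied constants may depend on $W$ and on fixed exponents such as $\beta$, but not on $N$, $\epsilon$ or $P$.

Let $V$ be a BMS channel with capacity $I$, Bhattacharyya parameter $Z$ and error probability $P_e$. The kernel $F=\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]$ splits $V$ into $V^-$ and $V^+$. The following facts are standard \cite{arikan,RU}:
\begin{gather}
I^-+I^+=2I,\qquad Z^+=Z^2,\qquad Z\sqrt{2-Z^2}\le Z^-\le 2Z-Z^2,\label{eq:Z}\\
1-Z\le I\le 1-Z^2,\qquad 2P_e\le Z\le 2\sqrt{P_e}.\label{eq:I}
\end{gather}
Put $\bar Z=1-Z^2$, and define
\[
L=\log(1/Z),\qquad \bar L=\log(1/\bar Z),\qquad D=\max\{L,\bar L\}.
\]
A channel is good when $L$ is large and bad when $\bar L$ is large. Always $D>1/2$. From \eqref{eq:Z},
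\begin{equation}\label{eq:L}
L^+=2L,\quad L-1\le L^-\le L,\qquad 2\bar L\le\bar L^-\le2\bar L+2,\quad \bar L-1\le\bar L^+\le\bar L.
\end{equation}
In particular, one child has $D$ at least doubled, and the other has $D$ reduced by at most one.

A node $v\in\{-,+\}^t$ of the polarization tree has depth $t$, channel $W_v$ and length $N_v=N2^{-t}$. A \emph{relaxed polar code} is a subtree of depth at most $n$ that contains the root, in which each node has zero or two children and each leaf is marked as \emph{information} or \emph{frozen}. A leaf holds a word $x_v$ of $N_v$ message bits or $N_v$ zeros, respectively. An internal node holds $x_v=(x_{v-}+x_{v+},\,x_{v+})$, and the root holds the codeword.

Choose a path from the root by fair coin tosses, and let $I_t,Z_t,L_t,\dots$ be the parameters at depth $t$. Then $I_t$ is a martingale. Let $\tau$ be the depth at which the path meets a leaf, and let $\cA$ be the event that this is an information leaf. The rate is $R=\Pr[\cA]$. The number of polarization operations, counted as in \cite{relaxed}, is the total length $N\E\tau$ of the internal nodes. We call $\E\tau$ the \emph{cost}; the complexity reduction is $1-\E\tau/n$. Since $\E I_\tau=C$,
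\begin{equation}\label{eq:rate}
C-R\le\E[I_\tau;\cA^c].
\end{equation}

In SC decoding, a node receives two half-vectors $\ell',\ell''$ of log-likelihood ratios (LLRs). It sends to $v-$ the vector $\ell^-$ given entrywise by
\begin{equation}\label{eq:f}
e^{-\ell^-}=\frac{e^{-\ell'}+e^{-\ell''}}{1+e^{-\ell'-\ell''}}.
\end{equation}
After receiving $\hat x_{v-}$, it sends $\ell''+(-1)^{\hat x_{v-}}\ell'$ to $v+$. Information leaves return hard decisions and frozen leaves return zeros. The \emph{signed} LLR of a bit $x$ is $(-1)^x\ell$. If a genie supplies correct earlier decisions, the signed LLRs at $v$ are i.i.d., their law does not depend on the codeword, and $\E e^{-\ell/2}=Z_v$.

Let $\cC_N(\beta)$ be Ar{\i}kan's code, whose information leaves are the nodes of depth $n$ with $Z<2^{-N^\beta}/N$. Let $\widetilde{\cC}_N(\beta)$ be the code of \cite{relaxed}, whose information leaves are the first nodes on each path that satisfy this inequality. It contains $\cC_N(\beta)$ as a subcode.

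We use two measures of complexity. An \emph{elementary operation} is an operation on single bits, an arithmetic operation or comparison on LLRs, or a step of index bookkeeping. \emph{Time} refers to the word RAM with $\Theta(\log N)$-bit words, on which bits may also be packed and used as table addresses. In both measures LLR arithmetic has unit cost, as in \cite{relaxed,loglog}, and data that depend only on the code are precomputed.

\section{Speed of Polarization}\label{sec:speed}

The first two lemmas are variants of known estimates \cite{AT,GX,MHU}. The third sharpens the stopping-time bounds of \cite{relaxed,loglog,latency}.

\begin{lemma}\label{lem:drift}
Let $S_i$ be the number of heads in the first $i$ tosses of a fair coin, and let $\Xi=\sum_{i\ge0}2^{-S_i}$. Then $\Pr[\Xi>x]\le5e^{-x/4}$.
\end{lemma}
\begin{IEEEproof}
The number $G_j$ of indices $i$ with $S_i=j$ is geometric with mean $2$, and $\Xi/4=\sum_{j\ge0}2^{-j-1}G_j/2$. By convexity, $\E e^{\Xi/4}\le\E e^{G_0/2}<5$. Now apply Markov's inequality.
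\end{IEEEproof}

\begin{lemma}\label{lem:speed}
For every $\gamma\in(0,1/2)$ there is $\sigma>0$ such that $\Pr[D_t<2^{\gamma t}]=O(2^{-\sigma t})$. In particular, $\sum_t\E[1/D_t]<\infty$.
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:Z}, one step multiplies the expectation of $\sqrt{Z\bar Z}$ by at most
\[
\tfrac12\sqrt{Z(1+Z^2)}+\tfrac12\sqrt{(2-Z)(1-Z^2)}.
\]
The radicands sum to $2-2Z^2(1-Z)$. This equals $2$ only for $Z\in\{0,1\}$, where the radicands differ. So the factor is less than $1$ on $[0,1]$, hence at most some $\kappa<1$. As $\max\{Z,\bar Z\}>1/2$, we get $\E2^{-D_t/2}\le\sqrt2\,\kappa^t$.

Choose $\eta>0$ with $(1-\eta)/2>\gamma$, and put $t'=\lfloor\eta t\rfloor$ and $c=\eta\log(1/\kappa)$. By Markov's inequality, $D_{t'}\ge ct$ except with exponentially small probability. Call the later plus steps heads if $D_{t'}=L_{t'}$, and the later minus steps heads otherwise. Then \eqref{eq:L} gives $D_t\ge2^{S_{t-t'}}(ct-\Xi)$. By Lemma~\ref{lem:drift} and Hoeffding's inequality, $\Xi\le ct-1$ and $S_{t-t'}\ge\gamma t$ except with exponentially small probability.
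\end{IEEEproof}

\begin{lemma}\label{lem:exit}
Let $\lambda_g\ge\lambda_b\ge2$, and let $\tau^*$ be the first $t$ with $L_t>\lambda_g$ or $\bar L_t\ge\lambda_b$. Then
\[
\E\tau^*\le2C\log\lambda_g+2(1-C)\log\lambda_b+O(1).
\]
\end{lemma}
\begin{IEEEproof}
Assume $\tau^*>0$. By \eqref{eq:L} and $D>1/2$, the conditional expectation of $\log D_{t+1}-\log D_t$ is at least $\frac12-2/D_t$. Summing and using Lemma~\ref{lem:speed} gives
\[
\tfrac12\E\min\{\tau^*,k\}\le\E\log D_{\min\{\tau^*,k\}}+O(1).
\]
The stopped process $D$ is bounded, so we may let $k\to\infty$. By \eqref{eq:L}, $D_{\tau^*}\le2\lambda_g$ if the path stops at a good channel, and $D_{\tau^*}\le2\lambda_b+2$ otherwise. The probability $p$ of the first case satisfies $p(1-2^{-\lambda_g})\le\E I_{\tau^*}=C$. Hence $p\le C+2^{-\lambda_g}$, and the bound follows.
\end{IEEEproof}

\section{Exact Analysis of Complexity Reduction}\label{sec:exact}

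In this section, we find the best cost over all relaxation rules. Recall $a$ and $b$ from \eqref{eq:ab}.

\begin{theorem}\label{thm:exact}
Fix $\beta\in(0,1/2)$. There is $\rho>0$ such that the following hold for large $N$.
\begin{enumerate}
\item[(a)] A relaxed polar code of rate $R$ and error probability at most $P\le1/2$, under any decoder, has cost at least $2Ra-O(1)$.
\item[(b)] Let $N^{-\rho}\le\epsilon\le1/4$ and $2^{-N^\beta}\le P\le\epsilon^2$. The least cost of a relaxed polar code with rate at least $C-\epsilon$ and SC error probability at most $P$ is
\[
2Ca+2(1-C)b+O(1+\epsilon a).
\]
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
For the upper bound in (b), take $\lambda_g=\log(N/P)$ and $\lambda_b=\log(2/\epsilon)$. Stop at $\min\{\tau^*,n\}$, and place information on the leaves with $L>\lambda_g$. The union bound gives error probability at most $P$, and Lemma~\ref{lem:exit} gives the cost. By \eqref{eq:rate}, the gap is at most $\epsilon/2+\Pr[D_n\le\lambda_g]$. Lemma~\ref{lem:speed}, with $\gamma>\beta$, shows that this is at most $\epsilon$ if $\rho=\sigma/2$.

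For the lower bounds we may assume $\E\tau\le2a$. Let $S^+_t$ and $S^-_t$ count the plus and minus steps up to depth $t$.

Consider an information leaf of depth $t$ with $j$ plus steps. Reveal all message bits outside this leaf. Its $N2^{-t}$ bits are then sent by repetition codes of length $2^j$ with disjoint supports. By \eqref{eq:I}, each is decoded wrongly with probability $p\ge Z_0^{2^{j+1}}/4$. So $P\ge1-(1-p)^{N2^{-t}}$, which implies $pN2^{-t}\le2P$ and
\[
2^{j+1}L_0\ge2^a-t-3.
\]
Thus $j\ge a-O(1)$ whenever $t\le2^{a-1}$. Since $\Pr[\tau>2^{a-1}]\le4a2^{-a}$, we obtain
\begin{equation}\label{eq:plus}
\E[S^+_\tau;\cA]\ge Ra-O(1).
\end{equation}
Wald's identity $\E\tau=2\E S^+_\tau$ now proves (a).

In (b), the channel of each information leaf has $P_e\le P$, so $1-I\le2\sqrt P\le2\epsilon$. With $\E I_\tau=C$ and $R\ge C-\epsilon$, this gives
\begin{equation}\label{eq:close}
R\le C+2\epsilon,\qquad\E[I_\tau;\cA^c]\le3\epsilon,\qquad\E|1_{\cA}-I_\tau|\le5\epsilon.
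\end{equation}
Hence frozen leaves with $I_\tau>\sqrt\epsilon$ have total probability at most $3\sqrt\epsilon$. By \eqref{eq:Z} and \eqref{eq:I}, $I_\tau\ge1-Z_\tau\ge(1-Z_0)^{2^{S^-_\tau}}$. So the other frozen leaves have $S^-_\tau\ge b-O(1)$, and
\begin{equation}\label{eq:minus}
\E[S^-_\tau;\cA^c]\ge(1-C)b-O(1).
\end{equation}
The martingale $M_t=S^+_t-S^-_t$ satisfies $\tau=2S^+_\tau-M_\tau=2S^-_\tau+M_\tau$ and $\E M_\tau=0$. Therefore
\begin{equation}\label{eq:split}
\E\tau=2\E[S^+_\tau;\cA]+2\E[S^-_\tau;\cA^c]-2\E[M_\tau;\cA].
\end{equation}
To bound the last term, note that $|I_{t+1}-I_t|\le\min\{I_t,1-I_t\}\le2^{-D_t}$. By orthogonality of martingale increments and Lemma~\ref{lem:speed},
\[
|\E[M_\tau I_\tau]|\le\sum_t\E2^{-D_t}=O(1).
\]
Also $\E M_\tau^2=\E\tau\le2a$, so \eqref{eq:close} and the Cauchy--Schwarz inequality give $|\E[M_\tau(1_{\cA}-I_\tau)]|\le\sqrt{10\epsilon a}$. Inserting these bounds, \eqref{eq:plus} and \eqref{eq:minus} into \eqref{eq:split} proves (b).
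\end{IEEEproof}

\begin{corollary}
For relaxed polar codes with rate tending to $C$ and error probability at most $2^{-N^\beta}$, the complexity reduction is at most $1-2\beta C+o(1)$. The bound of \cite{relaxed} is therefore tight.
\end{corollary}

\begin{remark}
For $\epsilon=N^{-\rho}$ and $P=\epsilon^2$, the least cost is $2\log\log N+O(1)$. Thus the order found in \cite{loglog} is optimal, and the leading constant is the one found in \cite{latency}.
\end{remark}

\section{Lazy Decoding of Relaxed Polar Codes}\label{sec:lazy}

Theorem~\ref{thm:exact} limits any algorithm that carries out every polarization operation of the code. We now decode without doing so.

Let $\theta\in(0,1]$ be any exponent such that $F^{\otimes s}$ has XOR circuits with $O(s^\theta2^s)$ gates. The butterfly network gives $\theta=1$, and \cite[Theorem E(a)]{tomar} states that every $\theta>1/2$ has this property. The time bounds below use only the butterfly network.

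\begin{theorem}\label{thm:lazy}
Fix $\beta\in(0,1/2)$. There is $\rho>0$ such that the following hold for large $N$, with all complexities in the worst case.
\begin{enumerate}
\item[(a)] For $N^{-\rho}\le\epsilon\le1/4$ and $2^{-N^\beta}\le P\le1/2$, there is a relaxed polar code of rate at least $C-\epsilon$ and a decoder with error probability at most $P$. Encoding and decoding take $O(Na^\theta)$ bit operations and $O(Nb)$ further elementary operations. They can be done in time $O(Nb)$.
\item[(b)] The codes $\widetilde{\cC}_N(\beta)$ and $\cC_N(\beta)$ can be encoded, and decoded with error probability $2^{-(1-o(1))N^\beta}$, using $O(N(\log N)^\theta)$ bit operations and $O(N\log\log N)$ further elementary operations. This can be done in time $O(N\log\log N)$.
\end{enumerate}
\end{theorem}

\subsection{Code construction}

Choose $\gamma,\eta>0$ with $\beta+2\eta<\gamma<1/2$, and let $\sigma$ be as in Lemma~\ref{lem:speed}. The code has two parameters: an integer $t_0$, at least a large constant $t_*\ge16/\eta$, and a number $\lambda_g$ with
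\[
\lambda_b:=2^{\gamma t_0}\le\lambda_g\le4N^\beta.
\]
The \emph{checkpoints} are the depths $t_0,t_1,\dots$, where $t_{j+1}=t_j+s_j$ and $s_j=\lceil\eta t_j\rceil$. A node $v$ is \emph{reliable} if its depth $t$ is a checkpoint and $L_v\ge2^{\gamma t}$.

Suppose that the path to $v$ contains a reliable node. Let $u$ be the first one, let $v$ lie $k\ge0$ steps below $u$, and let $S_i$ count the plus steps among the first $i$ of these. Put
\[
\Lambda_v=2^{S_k}L_u,\qquad\delta_v=\frac1{L_u}\sum_{i<k}2^{-S_i}.
\]
For all other nodes put $\Lambda_v=L_v$ and $\delta_v=0$. By \eqref{eq:L}, $L_v\le\Lambda_v$. The tree is grown from the root by the first applicable rule:
\begin{enumerate}
\item $v$ is a frozen leaf if $\bar L_v\ge\lambda_b$ or $\delta_v>1/4$;
\item $v$ is an information leaf if $L_v>\lambda_g$;
\item $v$ is a frozen leaf if its depth is $n$, and an internal node otherwise.
\end{enumerate}
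Since $L_u\ge\lambda_b$, inequality \eqref{eq:rate} and Lemmas~\ref{lem:drift} and~\ref{lem:speed} give
\begin{equation}\label{eq:gap}
C-R\le2^{-\lambda_b}+5e^{-\lambda_b/16}+O(N^{-\sigma}).
\end{equation}
A reliable internal node of depth $t=t_j$ has $t\le(\log\lambda_g)/\gamma$. As $(1+\eta)\beta<\gamma$, it follows for large $N$ that
\begin{equation}\label{eq:rows}
t_{j+1}\le n-\log n.
\end{equation}

\subsection{Clipped successive cancellation}

The \emph{clipped decoder} is SC decoding with one change. A reliable internal node $v$ first replaces each incoming $\ell$ by $\mathrm{sign}(\ell)\min\{|\ell|,A_v\}$. Clipping is an odd function, so with a genie the signed LLRs at each node remain i.i.d., with a law that does not depend on the codeword.

We define the levels $A_v$ together with numbers $\tL_v$ such that the signed LLRs entering $v$ satisfy
\begin{equation}\label{eq:chernoff}
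\E e^{-\ell/2}\le2^{-\tL_v}.
\end{equation}
Down to the first reliable node, take $\tL_v=L_v$. At a reliable internal node of depth $t$, define $A_v$ by $e^{-A_v/2}=2^{-(1-1/t)\tL_v}$. Clipping adds at most $e^{-A_v/2}$ to the expectation, so we then replace $\tL$ by $(1-1/t)\tL-1$. A plus step doubles $\tL$, by independence. A minus step lowers it by one, because \eqref{eq:f} gives $e^{-\ell^-/2}\le e^{-\ell'/2}+e^{-\ell''/2}$.

\begin{lemma}\label{lem:clip}
Let $\xi=4/(\eta t_0)+\max\delta_v$, the maximum being over nodes that are not frozen. Then $\xi\le1/2$, and every such node has $\tL_v\ge(1-\xi)L_v$. At a reliable internal node of depth $t$, the incoming signed LLRs satisfy
\[
\Pr[\ell<A_v]\le p_t:=2^{-2^{\gamma t}/(2t)}.
\]
\end{lemma}
\begin{IEEEproof}
The ratio $\tL/\Lambda$ equals $1$ at the first reliable node and is unchanged by plus steps. Minus steps lower it by at most $\delta_v$ in total. Clipping at depth $t$ lowers it by at most $1/t+2^{-\gamma t}\le2/t$, and $\sum_j2/t_j\le4/(\eta t_0)\le1/4$. This proves the first two claims. By \eqref{eq:chernoff} and Markov's inequality, $\Pr[\ell<A_v]\le2^{-\tL_v/t}\le p_t$.
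\end{IEEEproof}

\subsection{Lazy implementation}

Let $v$ be a reliable internal node of depth $t=t_j$, and put $s=s_j$. Cut the code tree below $v$ at depth $t+s$, and call the leaves of the resulting subtree \emph{terminals}. Write the $N_v$ positions, row by row, as an array with $2^s$ rows. By \eqref{eq:rows}, each row has at least $n$ entries. All operations between $v$ and its terminals act on the columns separately.

Let $G_v$ be the invertible linear map from $x_v$ to the terminal words $(x_w)_w$. Since $F^2$ is the identity, $G_v$ applies $F^{\otimes s}$ to each column, and then $F^{\otimes(s-k)}$ to the part belonging to each terminal $k$ levels below $v$. So $G_v$ and its inverse take $O(s^\theta N_v)$ XORs.

The node receives its clipped LLRs as a vector $h$ of sign bits and a list of the entries with $|\ell|<A_v$. Let $A_{v,w}>0$ be the LLR that SC delivers to terminal $w$ when all inputs of a column equal $A_v$ and all decisions are zero. This is a precomputed constant. The node proceeds as follows.
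\begin{enumerate}
\item Compute $(h_w)_w=G_vh$. Declare \emph{active} each column that meets the list.
\item Visit the terminals $w$ in SC order. In active columns, obtain the LLRs for $w$ by ordinary SC. In inactive columns, the LLRs are $(-1)^{h_w}A_{v,w}$ and are not computed. Decode $w$ to get $\hat x_w$.
\item After each terminal, activate every inactive column in which $\hat x_w\ne h_w$. Run ordinary SC on that column from the beginning, using the decisions made so far.
\item After the last terminal, return $G_v^{-1}(\hat x_w)_w$.
\end{enumerate}
Decoding is aborted as soon as more than $B_v=N_v2^{-s}/t^2$ columns are active. Above depth $t_0$, and from an unreliable node down to the next checkpoint, ordinary SC is used.

In an inactive column, all inputs have magnitude $A_v$, and all decisions so far are those of the word $h$. By sign symmetry, the formula in step 2 is then exact. So the lazy decoder agrees with the clipped decoder unless it aborts.

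It remains to say how $w$ receives its input. Its sign vector is $h_w$, corrected in the active columns, and a leaf needs nothing more. For an unreliable internal $w$ we write out all $N_w$ LLRs. For a reliable internal $w$, only active columns contribute to the list, because $A_{v,w}\ge A_w$. To see this, note that with probability at least $1-2^sp_t\ge1/2$ all signed inputs of a column are at least $A_v$. The signed LLR at $w$ is then exactly $A_{v,w}$, whereas it is below $A_w$ with probability at most $p_{t+s}<1/2$.

\begin{lemma}\label{lem:error}
For every transmitted codeword, the lazy decoder errs or aborts with probability at most $2N2^{-(1-\xi)\lambda_g}$.
\end{lemma}
\begin{IEEEproof}
By \eqref{eq:chernoff} and Lemma~\ref{lem:clip}, the genie-aided clipped decoder makes an error with probability at most $N2^{-(1-\xi)\lambda_g}$. Suppose that it makes none. In a column of $v$ whose signed inputs are all at least $A_v$, we have $h=x_v$, so the column never becomes active. An abort at $v$ therefore needs more than $B_v$ signed inputs below $A_v$. For $t_*$ large, the Chernoff bound shows that this has probability at most
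\[
(eN_vp_t/B_v)^{B_v}=(et^22^sp_t)^{B_v}\le p_t^{B_v/2}.
\]
Using $s\le\eta t+1$ and $t\le n$,
\[
\frac{B_v}2\log\frac1{p_t}=\frac{N2^{-t-s+\gamma t}}{4t^3}\ge\frac{N^{\gamma-\eta}}{8n^3}\ge4N^\beta\ge\lambda_g .
\]
There are fewer than $N$ internal nodes, and the lemma follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:lazy}]
We first count decoding operations. The levels above $t_0$ take $O(Nt_0)$. An unreliable internal node at checkpoint $t_j$ has $D<2^{\gamma t_j}$, so these nodes have total length $O(N2^{-\sigma t_j})$. Each position takes $O(s_j)$ operations, including the preparation of inputs at the next checkpoint. The sum over $j$ is $O(N)$.

An active column takes $O(s2^s)$ operations. So the active columns at checkpoint $t_j$ take $O(N/t_j)$, and again the sum is $O(N)$. What remains at reliable nodes is applying $G_v^{\pm1}$, and copying and comparing bit vectors. This takes $O(Ns_j^\theta)$ bit operations at each checkpoint $t_j\le(\log\lambda_g)/\gamma$. The checkpoints grow geometrically, so the total is $O(N(\log\lambda_g)^\theta)$.

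On the word RAM, this remaining work is done on packed rows with ordinary butterflies. It takes time $O(Ns_j/n)$ at checkpoint $t_j$, hence $O(N)$ in all. Each bit in which $\hat x_w$ and $h_w$ differ is located in constant time by table lookup, and is charged to its active column. The decoding time is thus $O(Nt_0)$.

For the encoder, cut the tree at depth $k=\lfloor(\log\lambda_g)/\gamma\rfloor+1$. The internal nodes of depth $t\ge k$ have total length $O(N2^{-\sigma t})$ and are processed directly. The top part is handled like $G_v^{-1}$, with $O(Nk^\theta)$ XORs or in time $O(N)$.

For (a), take the least $t_0\ge t_*$ with $\lambda_b\ge16\ln(12/\epsilon)$, and put $\lambda_g=\max\{\lambda_b,2\log(2N/P)\}$. Then $t_0=O(b)$ and $\log\lambda_g=O(a)$. With $\rho=\sigma/2$, the rate follows from \eqref{eq:gap} and the error probability from Lemma~\ref{lem:error}.

For (b), take the least $t_0$ with $\lambda_b\ge n^2$, and put $\lambda_g=N^\beta+n$. Then $\delta_v\le1/n$ for all $v$. By \eqref{eq:L}, a node with $\bar L\ge n^2$ has no good descendant. So the code is exactly $\widetilde{\cC}_N(\beta)$, with $t_0=O(\log n)$ and $\xi=O(1/\log n)$. The subcode $\cC_N(\beta)$ is encoded by $F^{\otimes n}$. It is decoded by the same decoder followed by $F^{\otimes n}$, which takes time $O(N)$ on packed words.
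\end{IEEEproof}

\subsection{A limit for Ar{\i}kan's encoder}

It is natural to ask whether the number of bit operations can also be made linear. For Ar{\i}kan's encoding map, this would require a faster polar transform.

\begin{proposition}\label{prop:lower}
Let $X(m)$ be the least size of an XOR circuit for $F^{\otimes m}$. Every XOR circuit for the encoding map of $\cC_N(\beta)$ has at least $X(n-k)-O(2^{n-k})$ gates, for some $k=\log\log n+O(1)$.
\end{proposition}
\begin{IEEEproof}
Let $v$ be the first node on the all-plus path with $Z_v\le1/n$, and let $k$ be its depth. Fix $\gamma\in(\beta,1/2)$. A frozen index below $v$ has $D_n<N^\gamma$ or $I_n\le1/2$. Among the descendants of $v$, the first kind has frequency $O(2^kN^{-\sigma})$, and the second at most $2(1-I_v)\le2/n$. So the set $\mathcal F$ of these frozen indices has size $O(2^{n-k}/n)$.

Replacing a plus by a minus degrades a bit-channel, so $\mathcal F$ is closed under such replacements. On inputs supported in $\mathcal F$, the butterfly network therefore stays within $\mathcal F$, and needs at most $n|\mathcal F|$ XORs. On inputs supported off $\mathcal F$, the encoder computes $F^{\otimes(n-k)}$ once all message bits outside $v$ are set to zero. Adding the two outputs computes $F^{\otimes(n-k)}$ on every input.
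\end{IEEEproof}

\begin{remark}
The bound $X(m)=\Omega(2^m\sqrt m)$ is proved in \cite[Theorem E(b)]{tomar}, where it is credited to Zhao, conditionally on a statement from an OpenAI preprint called Hypothesis F there. Under that hypothesis, the XOR complexity of Ar{\i}kan's encoding map is $N(\log N)^{1/2+o(1)}$. Nothing else in this paper uses the hypothesis.
\end{remark}

\section{Precoded Relaxed Polar Codes in Linear Time}\label{sec:linear}

In this section, we change the code in two ways. First, a node may be split by any invertible binary $q\times q$ kernel, with $q$ a power of two. It then has $q$ children, which are BMS channels of the same average capacity, each of length $N_v/q$. Depth means $\log(N/N_v)$. Second, the word at an information leaf is taken from a high-rate outer code. The SC decoder corrects the hard decisions at that leaf before passing them on. We call the result a \emph{precoded} relaxed polar code.

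\begin{theorem}\label{thm:linear}
Fix $\eta\in(0,1]$. For all small $\epsilon$ and all $N=2^n\ge\epsilon^{-2-\eta}$, there is a precoded relaxed polar code of length $N$ with rate at least $C-\epsilon$ and error probability at most $2^{-\epsilon^{2+\eta}N}$. It is encoded and decoded with $O(N\log\log(1/\epsilon))$ elementary operations. If $W$ has a finite output alphabet, the code can be chosen so that encoding and decoding take time $O(N)$, uniformly in $\epsilon$.
\end{theorem}

We need two lemmas, which are proved in the Appendix. The first is a form of the random-kernel estimates of \cite{hypotenuse,GRY}. The second adapts \cite{SS,spielman} to high rates.

\begin{lemma}\label{lem:kernel}
There is $c\in(0,1]$ such that, for all large $q$ and every BMS channel $V$ with $H=1-I(V)$, some invertible $q\times q$ kernel has bit-channels satisfying
\[
D(V_i)\ge c(i-qH)^2/q-2\log q,\qquad1\le i\le q.
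\]
\end{lemma}

\begin{lemma}\label{lem:outer}
Fix $\alpha\in(0,1)$. For all positive integers $M$ and $r$, some binary linear code of length $M$ and redundancy $O(r^{1-\alpha}M^\alpha)$ can be encoded, and decoded from $r$ errors, with $O(M)$ elementary operations.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:linear}]
Fix $\alpha\le1/8$ small in terms of $\eta$, and then a large power of two $q$. The notation $O(\alpha)$ hides only absolute constants. Put
\[
\lambda=2\log(1/\epsilon),\qquad\nu=\tfrac12-2\alpha,\qquad m=\lceil(1+4\alpha)\nu^{-1}\log(1/\epsilon)\rceil.
\]
A node $v$ is a leaf if $D_v\ge\lambda$ or its depth is at least $m$, and it carries information if $L_v\ge\lambda$. Any other node is split by $F$ if $D_v\ge3/\alpha$, and by the $q\times q$ kernel of Lemma~\ref{lem:kernel} if $D_v<3/\alpha$. In the latter case, all but $3q^{1/2+\alpha}$ of the children have $D\ge q^\alpha$.

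For the linear-time claim we make one exception. Let $\cY$ be the output alphabet, and let $q_0$ be the largest power of two with $(2|\cY|)^{q_0}\le1/\epsilon$. The root is split by the $q_0\times q_0$ kernel of Lemma~\ref{lem:kernel}. Note that $q_0\le\lambda$ and $q_0=\Theta(\lambda)$. In both versions, all depths are at most $m+\log q$, which is at most $n$ for small $\alpha$ and $\epsilon$.

\emph{Rate and number of leaves.} Let $\phi=2^{-\alpha D}$, and let the random path choose children uniformly. By \eqref{eq:L}, an $F$-split multiplies the expectation of $\phi$ by at most $\frac12(2^\alpha+\frac18)\le2^{-\nu}$. Before a $q$-split we have $\phi>1/8$. After it, the expectation is at most
\[
3q^{-1/2+\alpha}+2^{-\alpha q^\alpha}\le q^{-\nu}/8.
\]
So $2^{\nu\cdot\mathrm{depth}}\phi$ is a nonnegative supermartingale, started after the exceptional split if there is one. Its initial value is at most $\epsilon^{-\alpha}$. By the maximal inequality, from then on the path meets a node with depth at least $t$ and $D<\lambda$ with probability at most $\epsilon^{-3\alpha}2^{-\nu t}$.

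Taking $t=m$ and using \eqref{eq:rate}, the rate before precoding is at least $C-\epsilon^2-\epsilon^{1+\alpha}$. Also, there are at most $\epsilon^{-3\alpha}2^{(1-\nu)t}$ internal nodes of depth $t$. Summing over $t<m$, the number of leaves is
\begin{equation}\label{eq:J}
J\le\epsilon^{-1-O(\alpha)}.
\end{equation}

\emph{Complexity of the tree.} Let $\psi=\log\min\{D,2\lambda\}\in[-1,\log2\lambda]$. An $F$-split has $24\le D<\lambda$, so it raises $\psi$ by at least $1/3$ in expectation. So does a $q$-split, for $q$ large and $\epsilon$ small, since it takes $\psi$ from at most $\log(3/\alpha)$ to an average of at least $(1-3q^{-1/2+\alpha})\alpha\log q-1$. Hence the expected number of splits after a node $v$ is at most
\begin{equation}\label{eq:splits}
3(\log2\lambda-\psi_v).
\end{equation}
Each such split takes $O(1)$ operations per position. Without the exceptional split, the total is therefore $O(N\log\log(1/\epsilon))$.

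Now consider the exceptional split, and put $\Delta_i=|i-q_0(1-C)|$. If $\Delta_i\ge q_0^{2/3}$, the $i$th child has $D\ge c\Delta_i^2/(2q_0)$, and so
\[
\psi_i\ge\log q_0-2\log(q_0/\Delta_i)-O(1).
\]
The other children form a fraction $O(q_0^{-1/3})$. Since $\sum_{j=1}^{q_0}\log(q_0/j)=O(q_0)$, the average of $\psi_i$ is at least $\log q_0-O(1)=\log2\lambda-O(1)$. By \eqref{eq:splits}, everything below the root takes $O(N)$ operations.

At the root, the LLR of the $i$th bit in a group of $q_0$ positions depends only on the $q_0$ channel outputs and the $i-1$ earlier decisions. All these LLRs fit in a table with $(2|\cY|)^{q_0}\le1/\epsilon\le N$ entries. The address is updated in constant time per output or decision. The encoder applies the kernel to a group with at most $q_0$ word XORs. Thus the root also takes time $O(N)$.

\emph{Precoding.} Put $r=\lceil\epsilon^{2+\eta/2}N\rceil$. Give each information leaf $v$ the code of Lemma~\ref{lem:outer} that has length $N_v$ and corrects $r_v=r+\lceil6\epsilon^2N_v\rceil$ errors. This adds $O(N)$ operations. By \eqref{eq:J}, $\sum_vr_v\le\epsilon^{1+\eta/3}N$ for small $\alpha$ and $\epsilon$. By H\"older's inequality, the total redundancy is
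\[
O\Bigl(\sum_vr_v^{1-\alpha}N_v^\alpha\Bigr)=O\bigl(\epsilon^{(1+\eta/3)(1-\alpha)}N\bigr)=o(\epsilon N).
\]
So the rate is at least $C-\epsilon$.

With a genie, the hard decisions at $v$ are wrong independently, each with probability at most $\epsilon^2$. Since $r_v\ge6\epsilon^2N_v$, the Chernoff bound shows that more than $r_v$ are wrong with probability at most $2^{-r_v}$. The error probability is thus at most $J2^{-r}$. Finally, $r\ge\epsilon^{-\eta/2}\ge2\log J$, so $J2^{-r}\le2^{-r/2}\le2^{-\epsilon^{2+\eta}N}$.
\end{IEEEproof}

\begin{corollary}
Let $W$ have a finite output alphabet, and let $\pi,\rho>0$ satisfy $\pi+2\rho<1$. For all large $N=2^n$, there are codes of rate at least $C-N^{-\rho}$ and error probability at most $2^{-N^\pi}$ that are encoded and decoded in time $O(N)$.
\end{corollary}
\begin{IEEEproof}
Take $\epsilon=N^{-\rho}$ and $\eta$ with $(2+\eta)\rho\le1-\pi$.
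\end{IEEEproof}

This region is optimal up to its boundary. For $0<\rho<1/2$, every code of rate $C-N^{-\rho}$ has error probability at least $2^{-O(N^{1-2\rho})}$ \cite{AW}.

\begin{remark}
Large kernels are needed only for the exponent $2+\eta$ and for the time bound that is uniform in $\epsilon$. With $F$ alone, Lemmas~\ref{lem:speed} and~\ref{lem:exit} give a tree of depth $O(\log(1/\epsilon))$ and cost $O(\log\log(1/\epsilon))$, with $J=\epsilon^{-O(1)}$ leaves. The same precoding, with $r=\lceil\epsilon^2N/J\rceil$, then gives error probability $2^{-\epsilon^{O(1)}N}$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We determined the number of polarization operations that relaxed polar codes require, and showed that the reduction $1-2\beta C$ of \cite{relaxed} is the best that relaxation alone can give. Lazy decoding passes this limit on the same codes, since its likelihood computations depend on the gap to capacity and not on the error probability. With precoding and larger kernels, linear time is compatible with the optimal exponents for gap and error probability.

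The results are asymptotic. The constants are very large wherever fast XOR circuits or large kernels are used, and the kernels and outer codes are shown to exist by random choice. Two questions remain open. We do not know whether $\widetilde{\cC}_N(\beta)$, without precoding, has some encoder with $O(N)$ XORs, as Proposition~\ref{prop:lower} concerns only Ar{\i}kan's encoding map. Nor do we know whether the factor $\log\log(1/\epsilon)$ in Theorem~\ref{thm:linear} can be removed without table lookup, or for continuous output alphabets.

\section*{Appendix}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:kernel}]
Send a uniform $x\in\mathbb F_2^q$ over $V$, and let $y$ be the output. The variable $\imath=-\log\Pr[x\mid y]$ is a sum of $q$ i.i.d. nonnegative terms $\imath_1,\dots,\imath_q$ with mean $H$ and $\E2^{\imath_1/2}\le\sqrt2$. By Bernstein's inequality, for $0\le\Delta\le q$,
\[
\Pr[|\imath-qH|>\Delta/2]\le p:=2\cdot2^{-c_1\Delta^2/q},
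\]
with an absolute $c_1\in(0,1/4]$. Choose the kernel $G$ uniformly among invertible matrices, and put $u=xG^{-1}$. Two distinct words $x$ give the same prefix $u_1^j$ with probability at most $2^{-j}$. Fix $i$, and let $\Delta=|i-qH|$.

Suppose that $i>qH$. Given $y$, at most $2^{qH+\Delta/2}$ words have $\imath\le qH+\Delta/2$. So $x$ can be recovered from $(y,u_1^{i-1})$ with average error probability at most $p+2^{1-\Delta/2}$. This bounds the average of $P_e(V_i)$.

Suppose that $i\le qH$. Outside an event of probability $p$, the word $x$ has conditional probability at most $2^{-i-\Delta/2}$. By the leftover hash lemma \cite{ILL}, the conditional law of $u_1^i$ given $y$ is, on average, within total variation distance $2p+2^{-\Delta/4}$ of uniform. This bounds the average of $\frac12-P_e(V_i)$.

In both cases $\pi_i=\min\{P_e(V_i),\frac12-P_e(V_i)\}$ has average $O(2^{-c_1\Delta^2/q})$. By Markov's inequality and a union bound, some $G$ has $\pi_i=O(q2^{-c_1(i-qH)^2/q})$ for all $i$. By \eqref{eq:I}, $2^{-D(V_i)}\le4\sqrt{\pi_i}$. The lemma follows with $c=c_1/2$.
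\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:outer}]
We may assume that $r\le M$ and that the redundancy obtained below is less than $M$; otherwise the zero code suffices. Let $g=\lceil1/\alpha\rceil$, $d=4g$ and $K=\lceil c_0r^{1-\alpha}M^\alpha\rceil$, where $c_0$ is a large constant. Join each of $M$ bits to one random check in each of $d$ groups of $K$ checks.

If a set of $j\le2r$ bits has at most $3dj/4$ neighbors, then at least $gj$ of its edges repeat an earlier endpoint. The probability that such a set exists is at most
\[
\sum_{j=1}^{2r}\binom Mj2^{dj}\Bigl(\frac jK\Bigr)^{gj}\le\sum_{j=1}^{2r}\Bigl[\frac{eM}j\Bigl(\frac{16j}K\Bigr)^g\Bigr]^j<1,
\]
since the bracket is at most $(e/2)(32/c_0)^g$. Fix a graph with no such set. Split its checks into checks of degree at most $\lceil M/K\rceil$. This leaves at most $2dK$ checks and shrinks no neighborhood.

Spielman's codes \cite{spielman} have constant rate, and can be encoded and decoded from a constant fraction of errors in linear time. Our codeword consists of the message, followed by the Spielman encoding of its check sums, padded to $2dK$ bits before encoding. The second part has length $O(K)$, and it corrects $r$ errors when $c_0$ is large. We delete $O(K)$ bits from the graph so that the total length is $M$.

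To decode, recover the check sums. Then repeatedly flip a message bit for which more than half of the checks are violated, as in \cite{SS}. A nonempty set of $j\le2r$ wrong bits has more than $dj/2$ checks that meet it exactly once, so such a bit exists. The number of violated checks starts at no more than $dr$ and decreases with each flip. Hence the number of wrong bits never reaches $2r$, and all errors are removed within $dr$ flips. We stop after $dr$ flips in any case. Each flip updates the counts of at most $d\lceil M/K\rceil$ bits, so the total work is $O(M)$.
\end{IEEEproof}

\end{document}
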